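\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\den}{den}

\title{Testing monotone patterns with polynomial dependence\\ on the pattern length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every fixed $\varepsilon>0$, if a sequence of $n$ real numbers is $\varepsilon$-far from having no increasing subsequence of length $k$, then such a subsequence can be found with $\mathrm{poly}(k,\log n)$ queries. Previous bounds were superpolynomial in $k$. The same number of queries suffices to estimate the distance from this property, up to an additive error of $\varepsilon n$.
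\end{abstract}

\section{Introduction}

Deciding whether a sequence is monotone is one of the oldest problems in property testing. For fixed $\varepsilon$, it takes $\Theta(\log n)$ queries to distinguish monotone sequences of length $n$ from those in which $\varepsilon n$ entries have to be changed \cite{EKKRV,Fischer}. Newman, Rabinovich, Rajendraprasad and Sohler \cite{NRRS} extended this problem to forbidden order patterns of any length. After progress in \cite{NV24}, Newman and Varma \cite{NV26} recently showed that every fixed pattern can be tested with polylogarithmically many queries. See also \cite{CMV} for sequences with few distinct values.

The most studied patterns are the monotone ones. Call $f:[n]\to\mathbb{R}$ \emph{$k$-free} if it has no strictly increasing subsequence of length $k$, or equivalently, if it is a union of $k-1$ non-increasing subsequences. Let $\dist_k(f)$ be the least number of entries that must be changed to make $f$ $k$-free. We say that $f$ is \emph{$\varepsilon$-far} from being $k$-free if $\dist_k(f)\ge\varepsilon n$. In such a sequence, an increasing subsequence of length $k$ can be found with $(\varepsilon^{-1}\log n)^{O(k^2)}$ queries \cite{NRRS}. Ben-Eliezer, Canonne, Letzter and Waingarten \cite{BCLW} improved this to $O_{k,\varepsilon}((\log n)^{\lfloor\log_2k\rfloor})$, and proved that this is optimal for non-adaptive algorithms. Ben-Eliezer, Letzter and Waingarten \cite{BLW} then gave an adaptive algorithm with $\big((k\log(1/\varepsilon))^k/\varepsilon\big)^{O(k)}\log n$ queries.

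These results determine the dependence on $n$, but leave open the dependence on $k$. For fixed $\varepsilon$, the bound of \cite{BLW} is $e^{O(k^2\log k)}\log n$, which is no longer sublinear when $k=\sqrt{\log n}$. A related and harder task is to estimate $\dist_k(f)$. For $k=2$ this amounts to estimating the length of a longest monotone subsequence, which Saks and Seshadhri \cite{SS} did within $\varepsilon n$ using $(1/\varepsilon)^{O(1/\varepsilon)}(\log n)^{O(1)}$ queries; see \cite{ANSS,NV21} for later work on this case. We show that both tasks can be carried out with a number of queries that is polynomial in $k$ and $\log n$ simultaneously.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le 1/2$ there is $C(\varepsilon)=\varepsilon^{-O(1)}$ such that for all $n\ge k\ge2$, each of the following can be done with probability at least $9/10$, using at most $(k\log n)^{C(\varepsilon)}$ adaptive queries to $f:[n]\to\mathbb{R}$.
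\begin{enumerate}[label=(\alph*)]
\item If $f$ is $\varepsilon$-far from being $k$-free, find an increasing subsequence of length $k$.
\item For arbitrary $f$, estimate $\dist_k(f)$ up to an additive error of $\varepsilon n$.
\end{enumerate}
\end{theorem}

In particular, $k$-freeness has a one-sided tester with sublinear query complexity for all $k\le n^{c(\varepsilon)}$, where $c(\varepsilon)>0$. By Greene's theorem \cite{Greene}, part (b) and symmetry show that the total length of the first $k$ rows or columns of the Robinson--Schensted shape of a permutation can be estimated with $\mathrm{poly}(k,\log n)$ queries. For constant $k$ in (a), and for $k=2$ in (b), the bounds of \cite{BLW} and \cite{SS} remain better than ours.

A recursive search for an increasing subsequence has to decide how to divide the length $k$ between different regions, and trying several options at each level gives a superpolynomial bound. We avoid this by choosing the regions according to a distribution that is optimal for K\"orner's graph entropy \cite{Korner,CKLMS}, a tool first applied to posets by Kahn and Kim \cite{KK}. This distribution depends only on the sizes of the regions, and it is compatible with substitution (cf.\ \cite{KST}), so nothing has to be guessed. As in \cite{SS,NV24}, our regions are nested rectangles, accessed by sampling. The main difficulty is that a sequence is not a substitution of its rectangles, because two rectangles may overlap in position or in value. We show that the resulting conflicts can be removed by discarding few points, at a cost that is \emph{linear} in the entropy.

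\section{Proof of Theorem \ref{thm:main}}

Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line. Put $m:=k-1$ and $h(t):=t\log(e/t)$, with $h(0)=0$. The function $h$ is increasing and concave on $[0,1]$.

Among equal entries of $f$, we regard the later one as smaller. This does not change the increasing subsequences. Our algorithms only compare entries, so in the analysis we may take $f$ to be a permutation of $[n]$. Identify $x\in[n]$ with the point $(x,f(x))$, and write $x\prec y$ if $x<y$ and $f(x)<f(y)$. The chains of this poset are the increasing subsequences. Let $\alpha$ be the largest size of a union of $m$ antichains. Then $\dist_k(f)=n-\alpha$, since an entry outside a $k$-free subsequence can be overwritten by the nearest entry of that subsequence.

A \emph{fractional antichain} in a poset is a function of the form $a(c)=\PP(c\in A)$, where $A$ is a random antichain. We need two facts about these.

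\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=(\alph*)]
\item For every positive probability distribution $p$ on a finite poset, there are a random antichain $A$ and a random nonempty chain $P$ with $\PP(c\in A)\,\PP(c\in P)=p(c)$ for all $c$.
\item Every fractional antichain $a$ in $([n],\prec)$ satisfies $\sum_x\min\{1,ma(x)\}\le\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the entropy splitting theorem of Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{CKLMS}, applied to the comparability graph, which is perfect. (The chain is never empty, as $\E|A\cap P|=1$ for independent $A,P$.) For (b), let $t(x)\le1$ be the largest $a$-weight of a chain ending at $x$. The intervals $(t(x)-a(x),t(x)]\subseteq(0,1]$ of comparable points are disjoint. Choose $\theta\in(0,1/m]$ uniformly. The points whose intervals meet $\theta+\mathbb{Z}/m$ form a union of $m$ antichains, which contains $x$ with probability $\min\{1,ma(x)\}$.
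\end{proof}

Most of the proof concerns the following weighted setting. Fix $\delta>0$, smaller than a suitable absolute constant, and suppose that we can query a weight function $w:[n]\to[\delta,1]$. Let $p$ be the probability distribution proportional to $w$, and let $p_v$ be $p$ conditioned on a set $v$. Set
\begin{gather*}
K:=(k\log n/\delta)^2,\qquad L:=\lceil20\log n\rceil,\qquad J:=2\lceil\delta^{-1}\log K\rceil,\\
\eta:=K^{-5},\qquad \mu:=\eta5^{-J},\qquad \tau:=\mu^2,\qquad \rho:=K^{-2}e^{-J/\delta}.
\end{gather*}
We assume that $K\le n$; otherwise we can afford to read all of $f$. Note that $L\le\sqrt K$, $J\le K$ and $\log(1/\mu)\le2J$. We will construct a fractional antichain that is nearly optimal for $p$ and can be evaluated locally (Lemma \ref{lem:main}). The theorem will follow by applying this construction to several weight functions in turn.

\paragraph{The nested partitions.}
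We use a random point quadtree \cite{FB}. Its nodes, called \emph{cells}, are single points and open rectangles containing at least one point. The root is $(0,n+1)^2$. Each rectangle $v$ has a \emph{pivot} $z_v\sim p_v$. Its children are $\{z_v\}$ and the nonempty quadrants among the four into which $z_v$ divides $v$, denoted NW, NE, SW and SE. A single point is its own only child. Thus the cells at each depth partition $[n]$.

Let $Q_j(v)$ be the set of cells $j$ levels below $v$, and let $v_j(x)$ be the one containing $x$. Write $c\prec c'$ if the region $c$ is entirely to the left of and below the region $c'$. This makes $Q_j(v)$ a poset, and $c\prec c'$ is inherited by descendants. Let $d_v(x)$ be the $p_v$-measure of the points comparable with $x$, excluding $x$, and put
\[
\kappa_v:=\E_{x\sim p_v}d_v(x),\qquad q_v:=d_v(z_v).
\]
So $q_v=p_v(\mathrm{SW}\cup\mathrm{NE})$ and $\E q_v=\kappa_v$. Finally, let $\sigma_s(v)$ be the maximum, over all horizontal and vertical lines, of the total $p_v$-measure of the \emph{rectangles} in $Q_s(v)$ that meet the line.

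\begin{lemma}\label{lem:stab}
We have $\E\,\sigma_s(v)^2\le2(2/3)^s$, and $\E[\sigma_s(v)^2\mid z_v]\le3(2/3)^s$ for $s\ge1$.
\end{lemma}
\begin{proof}
We show by induction that the maximum over horizontal lines has second moment at most $(2/3)^s$. Let $t_1,t_2$ be the $p_v$-measures above and below $z_v$. A horizontal line meets rectangles on only one side of $z_v$. By induction and Cauchy--Schwarz, the second moment given $z_v$ is at most $(t_1^2+t_2^2)(2/3)^{s-1}\le(2/3)^{s-1}$. Also, $\E(t_1^2+t_2^2)\le2/3$, this being the probability that the first of three independent points is strictly the highest or the lowest. Adding the same bounds for vertical lines proves both statements.
\end{proof}

Let $I(v)$ be the set of integers in the horizontal projection of a rectangle $v$. A \emph{trial} in $v$ picks $x\in I(v)$ uniformly and, if $x\in v$, accepts it with probability $w(x)$. A trial is accepted with probability $\den(v):=w(v)/|I(v)|$, and an accepted point has distribution $p_v$. We attach two independent infinite sequences of trials to every possible rectangle, once and for all. The pivot is the first point accepted in the first sequence.

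For a rectangle $r$ and $1\le j\le J$, we compute the \emph{table} $(r,j)$ as follows. Take the first $M:=\lceil K^3/(\eta\tau)^2\rceil$ points accepted in the second sequence of $r$. Call a cell \emph{listed} if it contains at least $\tau M/2$ of these samples. Find the listed cells of $Q_j(r)$ level by level, subdividing only listed cells. Abort if more than $\lceil8KM/(\rho\tau)\rceil$ trials are needed from any one sequence. Let $\hat p$ be the distribution on the listed cells of $Q_j(r)$ proportional to their numbers of samples. Apply Lemma \ref{lem:facts}(a) to $\hat p$, and let $\hat\ell$ and $\omega_{r,j}$ be the marginals of the antichain and the chain, extended by zero to $Q_j(r)$. Put
\[
\ell_{r,j}:=(1-\eta)\hat\ell+\mu .
\]
This is a fractional antichain, since $|Q_j(r)|\le5^J$. The \emph{antichain} and the \emph{chain of the table} are random ones with marginals $\ell_{r,j}$ and $\omega_{r,j}$. Computing a table takes $K^{O(1/\delta^2)}$ queries to $f$ and $w$.

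Call the computation \emph{accurate} if it does not abort, and every cell at most $j$ levels below $r$ receives a fraction of the samples that is within $\eta\tau$ of its $p_r$-measure. If $\den(r)\ge\rho$, this has probability at least $1-n^{-20}$. Indeed, the sample fractions are correct by Hoeffding's inequality, and then every listed rectangle has density at least $\rho\tau/4$, so its pivot is found in time. The tree has at most $n$ rectangles. Hence the event $\mathcal{A}$ that all computations with $\den(r)\ge\rho$ are accurate has probability at least $1-n^{-10}$.

In the analysis, when a computation is not accurate, we define its table by the same formulas with $\hat p=p_r$. Then we always have
\begin{equation}\label{eq:split}
\ell_{r,j}(c)\,\omega_{r,j}(c)\ge(1-2\eta)p_r(c)\qquad\text{whenever }p_r(c)\ge\tau .
\end{equation}
Write $\ell_{r,j}(x):=\ell_{r,j}(r_j(x))$, and similarly for other functions on cells. Every fractional antichain $a$ in $Q_j(r)$ satisfies $\sum_ca(c)\omega_{r,j}(c)\le1$. So \eqref{eq:split} and $\ell_{r,j}\ge\mu$ give
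\begin{equation}\label{eq:opt}
\E_{x\sim p_r}\frac{a(x)}{\ell_{r,j}(x)}\le\frac1{1-2\eta}+\frac{5^J\tau}{\mu}\le1+4\eta .
\end{equation}
The \emph{entropy} of the table is $H_j(r):=\E_{x\sim p_r}\log(1/\ell_{r,j}(x))$.

The \emph{predecessor} of a cell $c$ at depth $i\ge1$ is its ancestor at depth $\max\{0,i-J\}$. Put $\ell^*(\text{root}):=1$. If the predecessor of $c$ is a rectangle $r$, lying $j$ levels above $c$, put $\ell^*(c):=\ell^*(r)\,\ell_{r,j}(c)$. A rectangle is \emph{good} if its depth is less than $L$, and it and all of its ancestors have $\den\ge\rho$ and $\ell^*\ge K^{-3}$. The root is good. Whether a rectangle at depth $i$ is good is determined by the trials attached to cells at depths less than $i$, so it is independent of the choices made from that rectangle downwards.

We divide the points into three types. A point is \emph{deep} if it lies in a cell with $\ell^*<K^{-3}$ whose predecessor is a good rectangle. Let $D^*$ be the set of deep points. Any other point is \emph{regular} if all rectangles containing it are good, and \emph{lost} otherwise.

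\paragraph{Comparable pairs and entropy.}
The next lemma says that if a rectangle has many comparable pairs, then antichains must miss many of the cells below it.

\begin{lemma}\label{lem:entropy}
Fix a rectangle $v$ with $\kappa_v>0$, and let $s=s(v)\ge20$ be the least integer with $\sqrt2(2/3)^{s/2}\le\kappa_v/200$. Suppose that the cells at most $s$ levels below $v$ are given values $b(c)\in(0,1]$, which may depend on all of the randomness, such that $b(c)+b(c')\le1$ whenever $c\prec c'$. Put $g_i:=\E_{x\sim p_v}\log(1/b(v_i(x)))$. Then
\[
h(\kappa_v)\le C\,\E\big[g_{20}+s^{-3}g_s\big].
\]
\end{lemma}
\begin{proof}
We measure sets by $p_v$, and write $\kappa=\kappa_v$, $\sigma=\sigma_s(v)$ and $\Delta=\kappa^{1/4}$. By Lemma \ref{lem:stab}, $\E\sigma\le\kappa/200$. As $s\le C\log(e/\kappa)$, it suffices to prove that
\begin{equation}\label{eq:goal}
h(\kappa)\le C\,\E\big[g_{20}+\Delta\log(e/\kappa)\,g_s\big].
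\end{equation}
We will repeatedly use that $\E_x[1-b(v_s(x))]\le g_s$.

The ordered pairs of comparable points have measure $\kappa$. Call such a pair \emph{resolved} if its two cells in $Q_s(v)$ are distinct and comparable. To bound the unresolved pairs, give each cell a vertical line: through the cell if it is a point, and half a unit to the right of its left side otherwise. Give it a horizontal line in the same way. The cells of an unresolved pair have intersecting projections on some axis, so one of them is a rectangle meeting a line of the other. Hence the unresolved pairs have measure at most $4\sigma$.

Every resolved pair contains a point $x$ with $b(v_s(x))\le1/2$, and these points have measure at most $2g_s$. Thus $\kappa\le4\sigma+4g_s$, so $\kappa\le5\E g_s$. This proves \eqref{eq:goal} if $\kappa\ge10^{-5}$, and we assume from now on that $\kappa<10^{-5}$.

Call $x$ \emph{heavy} if $d_v(x)\ge\Delta$. The heavy points have measure at most $\Delta^3$. If the comparable pairs with no heavy point have measure at least $\kappa/2$, the same argument gives $\kappa/2\le4\sigma+4\Delta g_s$, and \eqref{eq:goal} follows again. Otherwise, the comparable pairs $(x,z)$ with $x$ heavy have measure at least $\kappa/4$. The points with $d_v(z)>\Delta/10$ have measure at most $10\Delta^3$. So the comparable pairs $(x,z)$ with $x$ heavy and $d_v(z)\le\Delta/10$ have measure at least $\kappa/4-10\Delta^6\ge\kappa/5$.

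Suppose that the pivot satisfies $q_v\le\Delta/10$, and let $x\in\mathrm{SW}$ be heavy. Then either the points of $W:=\mathrm{NW}\cup\{z_v\}$ to the right of $x$, or the points of $\mathrm{SE}\cup\{z_v\}$ above $x$, have measure at least $\Delta/3$. In the first case, let $\Lambda$ be the rightmost vertical line such that the points of $W$ on or to the right of it have measure at least $\Delta/3$. It depends only on $z_v$, and $x$ is to its left. Suppose that $c=v_{20}(x)$ does not meet $\Lambda$. Then $c\prec c'$ for every $c'\in Q_s(v)$ containing one of those points of $W$, unless $c'$ is a rectangle meeting $\Lambda$. It follows that $b(c)(\Delta/3-\sigma)\le g_s$, and so
\begin{equation}\label{eq:b}
b(c)\le3(g_s+\sigma)/\Delta .
\end{equation}
In the second case we use a horizontal line, and for $x\in\mathrm{NE}$ we argue symmetrically.

Let $X$ be the set of heavy points in $\mathrm{SW}\cup\mathrm{NE}$ that satisfy \eqref{eq:b}, with $X=\emptyset$ if $q_v>\Delta/10$. We used at most two lines for each of SW and NE. By Lemma \ref{lem:stab} for these two quadrants, the points excluded by the lines have expected measure at most $2\sqrt2(2/3)^{19/2}q_v\le q_v/10$, given $z_v$. Therefore $\E\,p_v(X)\ge\kappa/5-\kappa/10=\kappa/10$. Using $\log(1/b)\ge\log(1/\Delta)-b/\Delta$ on $X$, together with \eqref{eq:b} and $p_v(X)\le\Delta^3$, we obtain
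\[
g_{20}\ge\tfrac14p_v(X)\log(1/\kappa)-3\Delta(g_s+\sigma).
\]
Taking expectations gives $\frac1{40}\kappa\log(1/\kappa)\le\E g_{20}+3\Delta\E g_s+\frac3{200}\kappa$, which implies \eqref{eq:goal}.
\end{proof}

\paragraph{Cleaning an antichain of cells.}
Two incomparable cells may contain comparable points. We now remove such pairs, and show that this is cheap for most values of $j$.

\begin{lemma}\label{lem:clean}
Let $r$ be a good rectangle. For every $1\le j\le J$ and every antichain $A$ in $Q_j(r)$, one can discard points so that the following two statements hold.

Any two remaining points that lie in distinct cells of $A$, and whose smallest common cell is good, are incomparable. Moreover, if $A$ is the antichain of the table $(r,j)$ and $\pi_{r,j}(x):=\PP_A(x\text{ is discarded}\mid r_j(x)\in A)$, then
\[
\E\sum_{j=1}^J\E_{x\sim p_r}\pi_{r,j}(x)\le C\,\E\Big[H_J(r)+\sum_vp_r(v)h(\kappa_v)+J\eta\Big].
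\]
Here $v$ ranges over the good rectangles in $Q_0(r),\dots,Q_{J-1}(r)$, and the outer expectations are conditioned on the trials at depths less than that of $r$.
\end{lemma}
\begin{proof}
Write $\ell_j=\ell_{r,j}$ and $H_j=H_j(r)$, with $\ell_0=1$ and $H_0=0$. For each $1\le s\le j$ and each good $v\in Q_{j-s}(r)$, we remove the comparable pairs between different children of $v$ by one of two rules.

If $\sigma_s(v)>0.9^sq_v$, we discard the SW and NE children of $v$. Points in different remaining children are then incomparable.

If $\sigma_s(v)\le0.9^sq_v$, consider the cells of $A$ in the four quadrants of $v$. Since $A$ is an antichain, the top of each such cell to the left of $z_v$ is strictly higher than the bottom of each such cell to the right of $z_v$. Choose a horizontal line strictly between all of these tops and all of these bottoms, and discard the rectangles of $A$ in $v$ that meet it. Every remaining point on the left is now above every remaining point on the right. Do the same with a vertical line for the cells above and below $z_v$. Then points in different quadrants are incomparable. The pivot causes no conflict, because if $\{z_v\}\in A$ then $A$ has no cell in SW or NE.

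The first rule contributes at most $p_r(v)q_v$ to $\E_x\pi_{r,j}(x)$. By Lemma \ref{lem:stab}, given $z_v$ with $q_v>0$, the expected number of $s$ for which this rule applies is at most
\[
\sum_{s\ge1}\min\big\{1,\ 3(2/3)^s0.81^{-s}q_v^{-2}\big\}\le C\log(e/q_v).
\]
By concavity, its expected contribution over all $j$ is at most $Cp_r(v)h(\kappa_v)$.

For the second rule, we first compare the tables at different depths. Let $\psi(t):=t-1-\log t\ge0$. For $i<j$ and $c\in Q_i(r)$, let $R_{i,j}(c)$ be the probability that the antichain of the table $(r,j)$ contains a descendant of $c$, divided by $\ell_i(c)$. The cells of $Q_i(r)$ having a descendant in an antichain form an antichain. Hence $\E_xR_{i,j}(x)\le1+4\eta$ by \eqref{eq:opt}. Since $R_{i,j}(x)\ge\ell_j(x)/\ell_i(x)$, we get
\begin{equation}\label{eq:psi}
\E_x\psi(R_{i,j}(x))\le H_j-H_i+4\eta,\qquad \E_x\psi\big(\ell_j(x)/\ell_i(x)\big)\le H_j-H_i+4\eta .
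\end{equation}
In particular, $0\le H_i\le H_J+4\eta$ for all $i$.

Let $X_j$ be the set of $x$ such that $\ell_j(x)<0.95^s\ell_{j-s}(x)$ for some $1\le s\le j$. Put $\beta=\log(1/0.95)$. We have $\log(1/t)\le\beta/2+C\psi(t)$ for all $t>0$. So if $x\in X_j$, the corresponding $s$ satisfies
\[
s\le C\sum_{j-s<i\le j}\psi\big(\ell_i(x)/\ell_{i-1}(x)\big).
\]
Choosing greedily from the right, we can cover $\{j:x\in X_j\}$ by disjoint intervals $(j-s,j]$ of this kind. By \eqref{eq:psi},
\[
\sum_jp_r(X_j)\le C\sum_{i=1}^J\E_x\psi\big(\ell_i(x)/\ell_{i-1}(x)\big)\le C(H_J+J\eta).
\]
For $x\in X_j$ we simply use $\pi_{r,j}(x)\le1$.

Now suppose that the second rule applies to $v\in Q_{j-s}(r)$, and write $R=R_{j-s,j}(v)$. With probability $R\,\ell_{j-s}(v)$ the antichain has a cell in $v$, and then the rule discards $p_r$-measure at most $2\sigma_s(v)p_r(v)$. Every $x\in v\setminus X_j$ has $\ell_j(x)\ge0.95^s\ell_{j-s}(v)$. So the contribution of the points outside $X_j$ is at most
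\[
2\cdot0.95^{-s}\sigma_s(v)p_r(v)R\le2(18/19)^sp_r(v)q_vR\le C(18/19)^sp_r(v)\big(q_v+\psi(R)\big),
\]
using $R\le2+7\psi(R)$. Summed over $s$, the terms with $q_v$ have expectation at most $Cp_r(v)\kappa_v$. By \eqref{eq:psi}, the terms with $\psi(R)$ add up to at most
\[
C\sum_{s=1}^J(18/19)^s\sum_{j=s}^J(H_j-H_{j-s}+4\eta)\le C\sum_{s\ge1}(18/19)^s\big(s(H_J+4\eta)+4J\eta\big)\le C(H_J+J\eta).\qedhere
\]
\end{proof}

\paragraph{The local algorithm.}
A \emph{cut sequence} $\mathbf{i}$ is a sequence of depths $0=i_0<i_1<\cdots$ with gaps at most $J$. We use the $J$ \emph{periodic} sequences $0,a,a+J,a+2J,\dots$, where $1\le a\le J$. We also use one \emph{random} sequence, whose gaps are independent and uniform in $\{J/2+1,\dots,J\}$. Any $J/2$ consecutive depths contain at most one random cut, so each positive depth is a cut with probability at most $2/J$.

Given $\mathbf{i}$, the \emph{terminal cell} of $x$ is its first cell at a cut depth that is not a good rectangle. Let $\ell^{\mathbf{i}}(x)$ be the product of $\ell_{r,\,i_{t+1}-i_t}(x)$ over all $t$ for which the cell $r$ of $x$ at depth $i_t$ is a good rectangle. If $x$ is deep, then $\ell^{\mathbf{i}}(x)<K^{-3}$ for some periodic $\mathbf{i}$.

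We define two procedures. The \emph{evaluation} produces a set $D\subseteq[n]$ and a function $\ell:[n]\setminus D\to(0,1]$, one point at a time, always using the same trials and the same random cut sequence $\mathbf{i}$. Given $x$, it visits the rectangles containing $x$ from the root downwards, and computes all of their tables. As soon as it sees a cell containing $x$ with $\ell^*<K^{-3}$, it declares that $x\in D$. If it reaches $\{x\}$ without doing so, it returns as $\ell(x)$ the product of the table values of $x$ along $\mathbf{i}$. It gives up and returns $\ell(x)=1$ if a computation aborts, if $x$ lies in an unlisted cell, or if it reaches a rectangle at depth $L$.

The \emph{search} makes $10K^2$ runs for each of the $J+1$ kinds of cut sequence, with fresh randomness in every run. A run maintains a chain of cells, starting with the root. At each cut depth $i_t<L$, it replaces every rectangle $r$ of that depth in the chain by a chain drawn from the table $(r,i_{t+1}-i_t)$. If the computation aborts, it keeps $r$. Each listed cell contains a known point, so as soon as there are $k$ cells, the run stops and returns a chain of $k$ points.

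The search, and the evaluation at one point, each take $K^{O(1/\delta^2)}$ queries to $f$ and $w$. For $U\subseteq[n]$ and $B\ge1$, we measure the quality of the evaluation by
\[
e:=\min_a\sum_{x\notin D}p(x)\Big(1-\frac{a(x)}{\ell(x)}\Big)_+,\qquad
e'(U,B):=p(U\cap D)+\bigg(\sum_{x\in U\setminus D}p(x)\min\Big\{B,\frac1{m\ell(x)}\Big\}-1\bigg)_+,
\]
where $a$ ranges over the fractional antichains in $([n],\prec)$.

\begin{lemma}\label{lem:main}
\begin{enumerate}[label=(\roman*)]
\item $\E e\le C\big(\delta+\E\,p(D)\big)$.
\item If $U$ is a fixed union of $m$ antichains, then $\E e'(U,B)\le CB\delta$ for all $B\ge1$.
\item Either the bound in (ii) also holds for $U=[n]$, or the search finds a chain of $k$ points with probability at least $0.99$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le a<J$, let $G_a$ be the sum of $p(r)H_J(r)$ over the good rectangles $r$ whose depth is $a$ modulo $J$. The total contribution of a point $x$ is at most $p(x)\log(1/\ell^*(c))$, where $c$ is its cell $J$ levels below the last such rectangle containing it. We have $\ell^*(c)\ge K^{-3}$ if $x$ is not deep, and $\ell^*(c)\ge\mu K^{-3}$ in any case. Therefore
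\begin{equation}\label{eq:G}
G_a\le3\log K+2J\,p(D^*).
\end{equation}
Put $F:=\sum_{v\text{ good}}p(v)h(\kappa_v)$.

\begin{claim}\label{cl:F}
$\E F\le C\big(\log K+J\,\E\,p(D^*)\big)$.
\end{claim}
\begin{proof}
The rectangles with $\kappa_v<K^{-2}$ contribute at most $Lh(K^{-2})\le1$. For the others, $s(v)\le C\log K\le J/2$. Given a good $v$, let $r$ be its last ancestor (possibly $v$) whose depth is a multiple of $J/2$. Let $a(c)$ be the probability that the antichain of the table $(r,J)$ contains $c$ or a descendant of $c$. Then $b(c):=a(c)/a(v)$ satisfies the hypothesis of Lemma \ref{lem:entropy}. Denote the resulting quantities by $g_s(v)$.

Since $a$ is non-increasing along the cells of each point $x$, for $s\le J/2$ we have
\[
\sum_{0\le i<J/2}\log\frac{a(r_i(x))}{a(r_{i+s}(x))}\le s\log\frac1{\ell_{r,J}(x)} .
\]
Hence $\sum_{v\text{ good}}p(v)g_s(v)\le s(G_0+G_{J/2})$. Lemma \ref{lem:entropy} now gives
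\[
\E F\le1+C\Big(20+\sum_{s\ge1}s^{-2}\Big)\E[G_0+G_{J/2}],
\]
and the claim follows from \eqref{eq:G}.
\end{proof}

\begin{claim}\label{cl:lost}
The expected $p$-measure of the lost points is at most $C\delta$.
\end{claim}
\begin{proof}
Let $x$ be lost, and let $c$ be the first rectangle containing it that is not good. As $x$ is not deep, either $c$ has depth $L$ or $\den(c)<\rho$. If there is a rectangle at depth $L$, then $\sigma_L(\text{root})\ge\delta/n\ge n^{-2}$. By Lemma \ref{lem:stab}, this has probability at most $2n^4(2/3)^L\le\delta$.

For a rectangle $v$ and $x\in v\setminus\{z_v\}$, let $v^x$ be the part of $v$ on the same side of $z_v$, left or right, as $x$. Then
\[
\frac{\den(v)}{\den(v_1(x))}=\frac{p(v^x)}{p(v_1(x))}\cdot\frac{|I(v^x)|}{p_v(v^x)\,|I(v)|}.
\]
Fix the tree and let $x\sim p$. The running product of the second factors along the cells of $x$, set to zero once $x$ is a pivot, is a nonnegative supermartingale starting at $1$. So it ever exceeds $K$ with probability at most $1/K$.

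Let $Y(x)$ be the sum of the logarithms of the first factors over the good rectangles $v$. The child $v_1(x)$ is determined by the side of $x$ and by whether $x$ is comparable with $z_v$. Hence the conditional Shannon entropy of the child given the side is at most the binary entropy of $q_v$, which is at most $h(q_v)$. Thus $\E_xY(x)\le\sum_{v\text{ good}}p(v)h(q_v)$. Averaging over the tree, we get $\E Y\le\E F\le CJ$ by Claim \ref{cl:F}, so $\PP(Y>J/\delta)\le C\delta$. Outside these events, $\den(c)\ge\delta K^{-1}e^{-J/\delta}\ge\rho$.
\end{proof}

Call $x$ \emph{rare} if $p_r(r_J(x))<\tau$ for some good rectangle $r$ containing it. The rare points have measure at most $L5^J\tau\le\eta$. Let $Z$ consist of the lost and the rare points, or of all points if $\mathcal{A}$ fails. Then $\E\,p(Z)\le C\delta$. Outside $Z$, the set $D$ agrees with $D^*$, and every $x\notin D$ is regular and has $\ell(x)=\ell^{\mathbf{i}}(x)$ for the random cut sequence $\mathbf{i}$.

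To prove (i), we construct a random antichain of points, using the random cut sequence. Select the root. Whenever a good rectangle $r$ at depth $i_t$ is selected, independently draw the antichain of the table $(r,i_{t+1}-i_t)$, select its cells, and discard points as in Lemma \ref{lem:clean}. The regular points that have a selected terminal cell and are never discarded form an antichain. Its marginals $a$ satisfy, for regular $x$,
\[
\frac{a(x)}{\ell^{\mathbf{i}}(x)}=\prod\big(1-\pi_{r,j}(x)\big)\ge1-\sum\pi_{r,j}(x),
\]
where $(r,j)$ ranges over the tables in the definition of $\ell^{\mathbf{i}}(x)$. The cut sequence is independent of the tables. It uses a given table with probability at most $2/J$ if $r$ is the root, and at most $4/J^2$ otherwise. So Lemma \ref{lem:clean} gives
\[
\E e\le\E\,p(Z)+\frac CJ\,\E\big[G_0+F+J\eta\big]+\frac C{J^2}\,\E\Big[\sum_{a=0}^{J-1}G_a+JF+LJ\eta\Big].
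\]
Now (i) follows from \eqref{eq:G}, Claim \ref{cl:F} and $p(D^*)\le p(D)+p(Z)$, as $\log K\le\delta J$.

For (ii) and (iii), fix the tables and any cut sequence $\mathbf{i}$. Starting with the root, recursively and independently replace each good rectangle by the chain of its table. This gives a chain of terminal cells. Choose a $p$-random point from each of them, obtaining a chain $P$ of points. The values of $\ell_{r,j}$ on a chain sum to at most $1$, so by induction $\sum_{x\in P}\ell^{\mathbf{i}}(x)\le1$. If $x$ is not rare, then \eqref{eq:split} gives
\[
\PP(x\in P)\ge(1-2\eta)^L\frac{p(x)}{\ell^{\mathbf{i}}(x)}\ge\frac{p(x)}{(1+K^{-4})\,\ell^{\mathbf{i}}(x)} .
\]
Let $\gamma_{\mathbf{i}}:=\PP(|P\cap U|>m)$. It follows that
\begin{equation}\label{eq:chain}
\begin{aligned}
\sum_{x\in U}p(x)\min\Big\{B,\frac1{m\ell^{\mathbf{i}}(x)}\Big\}
&\le B\eta+(1+K^{-4})\,\E_P\sum_{x\in P\cap U}\min\Big\{B\ell^{\mathbf{i}}(x),\frac1m\Big\}\\
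&\le1+K^{-4}+B(\eta+2\gamma_{\mathbf{i}}).
\end{aligned}
\end{equation}
Taking $B=K^2$ shows that the points of $U$ with $\ell^{\mathbf{i}}(x)<K^{-3}$ have measure at most $3K^{-2}+2\gamma_{\mathbf{i}}$.

Suppose that $\E\gamma_{\mathbf{i}}\le K^{-2}$ for all $J+1$ kinds of cut sequence. Summing over the periodic ones gives $\E\,p(U\cap D^*)\le5JK^{-2}\le\delta$. Together with \eqref{eq:chain} for the random sequence and $\E\,p(Z)\le C\delta$, this gives $\E e'(U,B)\le CB\delta$.

If $U$ is a union of $m$ antichains then $\gamma_{\mathbf{i}}=0$, which proves (ii). It remains to consider $U=[n]$ when $\E\gamma_{\mathbf{i}}>K^{-2}$ for some kind of cut sequence. On $\mathcal{A}$, a run of the search performs the process defining $P$, except that it may also replace rectangles that are not good by nonempty chains. This cannot decrease the number of cells. So each of the corresponding $10K^2$ runs succeeds with probability at least $K^{-2}-n^{-10}\ge K^{-2}/2$, and (iii) follows.
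\end{proof}

\paragraph{Choosing the weights.}
Let $\xi$ be a sufficiently small constant multiple of $\varepsilon$, and set $T:=\lceil16\xi^{-4}\rceil$ and $\delta:=\xi^8$. We apply Lemma \ref{lem:main} in $T$ rounds, with fresh randomness in each round. Round $t$ has weights $w_t$ and distribution $p_t$, and produces $D_t$ and $\ell_t$. Put $X_t:=[n]\setminus(D_1\cup\dots\cup D_t)$.

The weights are chosen for each point separately, by Blackwell's approachability strategy \cite{Blackwell}. Each point $x$ keeps a vector $S(x)\in\mathbb{R}^3$, initially zero. At the start of round $t$, let $(\beta_1,\beta_2,\beta_3)$ be the coordinatewise positive part of $S(x)$, and put
\[
y_t(x):=\frac{(\beta_1+\beta_3)(\beta_2+\beta_3)}{(\beta_1+\beta_2+\beta_3)^2}\in[0,1],
\]
with $0/0=0$. Set $w_t(x):=\max\{y_t(x),\xi\}$ for $x\in X_{t-1}$, and $w_t(x):=\delta$ otherwise. For $x\in X_t$, let $u_t(x)$ be the number in $[\xi,1/\xi]$ nearest to $m\ell_t(x)$, and add to $S(x)$ the vector
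\[
\big(y-u,\ \ y-y/u,\ \ 1-u+y-y/u\big),\qquad\text{where }y=y_t(x),\ u=u_t(x).
\]
Let $\bar u(x)$, $\bar y(x)$ and $\bar g(x)$ be $1/T$ times the sums of $u_t(x)$, $y_t(x)$ and $y_t(x)/u_t(x)$ over the rounds with $x\in X_t$. From now on, $\E_x$ is the uniform average over $[n]$. Put
\[
V:=\E_x\min\{1,\bar u(x)\}.
\]

\begin{claim}\label{cl:blackwell}
We have $\bar y\le\min\{1,\bar u\}+\xi$ on $[n]$, and $1-\bar g+\bar y\le\min\{1,\bar u\}+\xi$ on $X_T$.
\end{claim}
\begin{proof}
Let $\beta=\beta_1+\beta_2+\beta_3$. If $\beta>0$, then by the AM--GM inequality, the inner product of $(\beta_1,\beta_2,\beta_3)$ with the added vector is
\[
\beta y+\beta_3-(\beta_1+\beta_3)u-(\beta_2+\beta_3)\frac yu\le\beta_3-\frac{(\beta_1+\beta_3)(\beta_2+\beta_3)}{\beta}=-\frac{\beta_1\beta_2}{\beta}\le0 .
\]
The coordinates of the added vector are at most $2/\xi$ in absolute value. So the squared norm of the positive part of $S(x)$ grows by at most $12/\xi^2$ in each round. At the end, every coordinate of $S(x)$ is at most $4\sqrt T/\xi\le\xi T$. The first coordinate and $\bar y\le1$ give the first inequality. The other two coordinates give the second.
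\end{proof}

\begin{claim}\label{cl:lower}
$\E(V-\alpha/n)_+\le C\xi$.
\end{claim}
\begin{proof}
Let $e_t$ be the value of $e$ in round $t$, attained by $a_t$, and let $W_t:=\E_xw_t(x)\le1$. For $x\in X_t$ we have $w_t(x)\ge\xi$ and
\[
ma_t(x)\ge u_t(x)-\xi-\xi^{-1}\big(1-a_t(x)/\ell_t(x)\big)_+ .
\]
Applying Lemma \ref{lem:facts}(b) to the average of $a_1,\dots,a_T$, we get
\[
\frac\alpha n\ge V-\xi-\frac1{\xi^2T}\sum_tW_te_t .
\]
After a point first belongs to some $D_t$, its weight is $\delta$. Hence $\sum_tW_tp_t(D_t)=\sum_t\E_x[w_t\one_{D_t}]\le1+T\delta$. By Lemma \ref{lem:main}(i), $\E\sum_tW_te_t\le C(1+T\delta)\le C$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:upper}
Let $U\subseteq[n]$, and let $e'_t$ be the value of $e'(U,1/\xi)$ in round $t$. Then
\[
\frac{|U|}n\le V+4\xi+\frac2\xi\sum_te'_t .
\]
\end{claim}
\begin{proof}
By Claim \ref{cl:blackwell}, $\one_U\le\min\{1,\bar u\}+\xi+\one_{U\setminus X_T}+(\one_U\bar g-\bar y)$ at every point. Since $p_t\ge\xi/n$ on $X_{t-1}$, we have $|U\setminus X_T|/n\le\xi^{-1}\sum_te'_t$. Next, $1/u_t\le\min\{1/\xi,1/(m\ell_t)\}+\xi$ and $y_t\le w_t$ on $X_t$. Therefore
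\[
\E_x\big[\one_{U\cap X_t}\,y_t/u_t\big]\le W_t(1+e'_t+\xi)\le\E_x\big[\one_{X_t}y_t\big]+\frac{|X_{t-1}\setminus X_t|}n+e'_t+2\xi .
\]
Averaging over $t$ gives $\E_x[\one_U\bar g-\bar y]\le1/T+2\xi+T^{-1}\sum_te'_t$. Adding these bounds proves the claim.
\end{proof}

We can now finish the proof. For part (b), let $U$ be a union of $m$ antichains with $|U|=\alpha$. By Lemma \ref{lem:main}(ii),
\[
\E\Big[\frac2\xi\sum_te'_t\Big]\le CT\delta/\xi^2\le C\xi .
\]
So $\E|V-\alpha/n|\le C\xi$ by Claims \ref{cl:lower} and \ref{cl:upper}, and $|V-\alpha/n|\le\varepsilon/2$ with probability at least $0.95$. We estimate $V$ within $\varepsilon/2$, with probability at least $0.95$, by evaluating $\bar u$ at $O(\varepsilon^{-2})$ uniformly random points. This gives the required estimate of $\dist_k(f)=n-\alpha$.

For part (a), we also run the search in every round. Suppose that $\alpha\le(1-\varepsilon)n$, and take $U=[n]$. Let $t^*$ be the first round whose weights violate the bound of Lemma \ref{lem:main}(ii) for this $U$, with $t^*=\infty$ if there is none. The event $t^*>t$ is determined before the random choices of round $t$ are made, so $\E[\one_{t^*=\infty}\cdot\frac2\xi\sum_te'_t]\le C\xi$ as above. By Claim \ref{cl:upper},
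\[
\varepsilon\le1-\frac\alpha n\le\Big(V-\frac\alpha n\Big)_++4\xi+\frac2\xi\sum_te'_t .
\]
Multiplying by $\one_{t^*=\infty}$ and using Claim \ref{cl:lower}, we get $\PP(t^*=\infty)\le C\xi/\varepsilon\le0.05$. If $t^*$ is finite, the search in round $t^*$ succeeds with probability at least $0.99$, by Lemma \ref{lem:main}(iii).

It remains to count the queries. A value $w_t(x)$ is computed from the evaluations at $x$ in the earlier rounds. Each evaluation or search makes $K^{O(1/\delta^2)}$ queries to $f$ and to its own weight function. By induction on $t$, the total number of queries to $f$ is
\[
K^{O(T/\delta^2)}\le(k\log n)^{O(\varepsilon^{-21})}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding remarks}

The degree of the polynomial in Theorem \ref{thm:main} depends on $\varepsilon$. We do not know whether $\mathrm{poly}(k,1/\varepsilon,\log n)$ queries suffice, even for part (a). It would also be interesting to combine a polynomial dependence on $k$ with the optimal factor $\log n$ of \cite{BLW}.

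Some polynomial dependence on $k$ is necessary. This is obvious in part (a), where the algorithm must exhibit $k$ entries. The following proposition shows that it also holds for part (b), and even for testers with two-sided error.

\begin{proposition}
Let $k\ge2$ and $n\ge36k^2$. An algorithm that distinguishes, with probability at least $9/10$, between $k$-free sequences and sequences that are $\frac12$-far from being $k$-free must make at least $\sqrt{k-1}$ queries.
\end{proposition}
\begin{proof}
Let $f_1$ have independent uniform entries in $[0,1]$, and put $t=\lceil3\sqrt n\rceil$. The probability that $f_1$ has a decreasing subsequence of length $t$ is at most $\binom nt/t!\le(e^2/9)^t<0.01$. If it has none, then $\alpha\le3k\sqrt n\le n/2$, so $f_1$ is $\frac12$-far from being $k$-free.

To define $f_0$, choose $k-1$ independent uniform values in $[0,1]$, and let each entry independently copy a random one of them. Then $f_0$ is $k$-free. The answers to $q$ distinct queries to $f_0$ and $f_1$ can be coupled to agree unless two queried entries of $f_0$ copy the same value. This has probability at most $q^2/(2(k-1))$. The acceptance probabilities on $f_0$ and $f_1$ differ by more than $1/2$, so $q^2\ge k-1$.
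\end{proof}

\end{document}
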